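\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cZ{\mathcal Z}
\def\Re{\operatorname{Re}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\title{Twists of Elliptic Curves by Sums of Two Squares: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hamdar and Sabuncu evaluated the first moment of $L'(1/2,f\otimes\chi_{8d})$, with $d$ weighted by its number of representations as a sum of two squares. We give a short proof of their formula, with a slightly smaller error term, that quotes only classical results. Removing the symmetric square from the twisted $L$-function turns the moment into a bilinear form in two squarefree variables. One inequality, the dyadic quadratic large sieve of Jiang, Lau and Tang, then controls every range. We include a simplified proof of that inequality.
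\end{abstract}

\maketitle

\section{Introduction and Main Results}

By the theorems of Gross--Zagier \cite{GZ} and Kolyvagin \cite{Kol}, a quadratic twist $E^d$ of an elliptic curve $E/\Q$ has rank $1$ whenever its $L$-function has a simple zero at the central point. Twists of rank $1$ in a given family can therefore be found by averaging the central derivative. Munshi studied such averages over sums of two squares. He treated derivatives of order at least $8$ in \cite{Mu1}, and the first derivative for curves with complex multiplication in \cite{Mu2}. The first derivative for a general form was treated by Hamdar and Sabuncu \cite{HS}, whose theorem we reprove here.

Let $f$ be a normalized newform of even weight $\kappa$ on $\Gamma_0(N)$, with root number $w(f)$ and Hecke eigenvalues $\lambda_f(n)$, scaled so that Deligne's bound reads $|\lambda_f(n)|\le\tau(n)$. If $d$ is a positive fundamental discriminant coprime to $N$, then $f\otimes\chi_d$ is a newform of level $Nd^2$. The function
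\[
\Lambda(s,f\otimes\chi_d)=\Big(\frac{d\sqrt N}{2\pi}\Big)^{s-1/2}\Gamma\Big(s+\frac{\kappa-1}{2}\Big)L(s,f\otimes\chi_d)
\]
is entire and satisfies
\begin{equation}\label{FE}
\Lambda(s,f\otimes\chi_d)=w(f\otimes\chi_d)\Lambda(1-s,f\otimes\chi_d),\qquad w(f\otimes\chi_d)=w(f)\chi_d(N);
\end{equation}
see \cite[Chapter 14]{IK}. Write $r(d)$ for the number of $(a,b)\in\Z^2$ with $a^2+b^2=d$, and $\rho(m)$ for the number of solutions of $a^2+b^2\equiv0\pmod m$. For odd $N$ and $N'\in\{1,N\}$ put
\[
\cZ_{N'}(u)=\sum_{\substack{n\text{ odd}\\ nN'=\square}}\frac{\lambda_f(n)}{n^{1/2+u}}\prod_{p\mid nN}\Big(1-\frac{\rho(p)}{p^2}\Big)\Big(1-\frac{\rho(p^2)}{p^4}\Big)^{-1}.
\]
We will see that this series continues holomorphically to $\Re u>-1/8$. In the notation of \cite{HS}, one has $\cZ_{N'}(0)=L(1,\mathrm{sym}^2f)A(0,N,N')$.

\begin{theorem}\label{Main}
Let $f$ be as above, with $N$ odd, and let $\psi$ be smooth and compactly supported in $(0,\infty)$. For large $X$,
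\begin{equation}\label{moment}
\sum_{\substack{d\text{ squarefree}\\ (d,2N)=1\\ w(f\otimes\chi_{8d})=-1}}r(d)L'(1/2,f\otimes\chi_{8d})\psi\Big(\frac{8d}{X}\Big)=\cC X\log X+O\big(X(\log X)^{1/2}(\log\log X)^2\big),
\end{equation}
where
\[
\cC=\frac{\pi}{16}\int_0^\infty\psi(x)\,dx\ \prod_{p>2}\Big(1-\frac{\rho(p^2)}{p^4}\Big)\big[\cZ_1(0)-w(f)\cZ_N(0)\big].
\]
If $\int\psi\ne0$, then $\cC$ vanishes exactly when $w(f)=1$ and $N$ is a square.
\end{theorem}

This is \cite[Theorem 1]{HS}, with $(\log\log X)^2$ in place of $(\log\log X)^3$. If $d$ is a sum of two squares then so is $8d$. Hence modularity and \cite{GZ,Kol} give the same application as in \cite{HS}.

\begin{corollary}
Suppose that $E/\Q$ has odd conductor $N$, and that $w(E)=-1$ or $N$ is not a square. Then $E^d$ has rank $1$ for infinitely many fundamental discriminants $d$ that are sums of two squares.
\end{corollary}

\begin{remark}
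The functional equation used in \cite{HS} presupposes that $f$ is new and that $8d$ is coprime to $N$, and we have made these hypotheses explicit. Our proof of \eqref{moment} also covers even $N$, if $f\otimes\chi_{8d}$ is read as the associated newform and $\cC$ is given by \eqref{constant}.

The numerical factor printed in \cite{HS} is $2^{-7}\hat\psi(0)$, where $\hat\psi(0)=2\int\psi$. It should be multiplied by $4\pi$: the factor $2\pi$ in the Bessel transform is dropped there at the zero frequency, and a factor $2$ is lost in detecting the root number.
\end{remark}

Similar formulas in weight $2$ were proved by Huang and Wei \cite{HW} and by Wei and Zhai \cite{WZ}. All three papers bound the tail of the approximate functional equation by Li's mean square estimate for twisted Hecke eigenvalues \cite{Li}, which is proved by a long double induction, together with the arguments of Zhou \cite{Zhou}. For the initial range, \cite{HS} develops a Voronoi formula with two-dimensional Gauss sums, and appeals to \cite{Li} again and to \cite{KMSS}. The papers \cite{HW,WZ} rely instead on Munshi's bounds \cite{Mu1,Mu2} for a second moment of Dirichlet $L$-functions weighted by $|\lambda_f(n)|$. The proof below uses none of these results.

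\subsection{Strategy of the Proof}
The quadratic large sieve requires squarefree variables. In the Dirichlet series of $L(s,f\otimes\chi_{8d})$, summing trivially over the square part of $n$ would cost a power of $\log X$. We therefore remove the square part exactly, as a symmetric square $L$-function (Lemma \ref{AFE}). Apart from harmless multiplicative weights, the moment becomes an integral of
\[
\sum_{n\text{ squarefree}}\frac{\lambda_f(n)\chi_8(n)}{\sqrt n}\Big(\frac Xn\Big)^uS_n,\qquad S_n\approx\sum_{\substack{d\asymp X\\ d\text{ odd, squarefree}}}r(d)\leg nd .
\]
The main term comes from $n=1$. On each block $n\asymp M$ we discard $\lambda_f$ by Cauchy--Schwarz. The large sieve gives $\sum|S_n|^2\ll(M+X)X\log X$, which suffices for $M>X/(\log X)^A$. Combined with the functional equation of Dirichlet $L$-functions, it also gives $\sum|S_n|^2\ll MX(\log X)^{O(1)}$, which suffices for smaller $M$.

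\begin{remark}
The large sieve we need (Proposition \ref{LS}) is a recent theorem of Jiang, Lau and Tang \cite{JLT}, who removed the $\varepsilon$ from Heath-Brown's inequality \cite{HB} on dyadic intervals. We prove it in full. The self-dual kernel, its positivity and the weight $W$ in Section \ref{sec-sieve} are theirs. We shorten their argument in two places. Positivity is read off from a $2\times2$ matrix, and their Gaussian separation of variables is replaced by integration over an interval that the duality preserves.

Cutting at $X/(\log X)^A$ follows Soundararajan--Young \cite{SY} and Li \cite{Li}. Passing to Dirichlet $L$-functions by Mellin inversion in $d$ is Munshi's idea, which we use in the same form as \cite{WZ}. Lemma \ref{fourth} adapts Heath-Brown's deduction of a fourth moment from the large sieve \cite{HB}. The local identity behind Lemma \ref{AFE} is familiar from computations of main terms, as in \cite{HW,WZ}; here it is applied to the whole $L$-function before averaging.
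\end{remark}

\subsection{Notation}
The symbol $\sum^\flat$ denotes a sum over positive squarefree integers, and $n\sim M$ means $M\le n<2M$. For a sequence indexed by $n$ we put
\[
\|v_n\|_M=\Big(\sideset{}{^\flat}\sum_{n\sim M}|v_n|^2\Big)^{1/2}.
\]
The Mellin transform of $\psi$ is $\widetilde\psi(s)=\int_0^\infty\psi(x)x^{s-1}dx$. Implied constants are absolute in Section \ref{sec-sieve}, and may depend on $f$ and $\psi$ elsewhere.

\section{Preliminaries}

Let $\cD$ be the set of squarefree $d\ge1$ whose prime factors are all $\equiv1\pmod4$ and do not divide $N$. Since $r=4(1*\chi_{-4})$, only $d\in\cD$ contribute to \eqref{moment}. For these $d$ we have $r(d)=4\tau(d)$ and $\chi_d(n)=\leg nd$.

Let $g$ be the newform attached to $f\otimes\chi_8$, with level $Q$ and eigenvalues $\lambda(n)$. Every $d\in\cD$ is coprime to $Q$, and $f\otimes\chi_{8d}=g\otimes\chi_d$. When $N$ is odd,
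\begin{equation}\label{odd}
Q=64N,\qquad\lambda(n)=\lambda_f(n)\chi_8(n),\qquad w(g)=w(f)\chi_8(N).
\end{equation}
Up to finitely many Euler factors, the series
\[
P(u)=\sum_{k\ge1}\frac{\lambda(k^2)}{k^{1+2u}}
\]
is $L(1+2u,\mathrm{sym}^2g)/\zeta(2+4u)$. By the work of Rankin, Selberg and Shimura, it is holomorphic and of polynomial growth in $\Re u\ge-1/8$, and $P(0)>0$; see \cite{Sh} and \cite[\S5.12]{IK}.

Let $\chi_0$ be the principal character modulo $Q$. For a prime $p$, write $x=p^{-1/2-u}$ and set
\[
b_p(u)=\frac{\lambda(p)x}{1+\chi_0(p)x^2},\qquad e_p(u)=\big(1+\chi_0(p)x^2\big)\big(1-b_p(u)^2\big).
\]
These functions are holomorphic in $\Re u\ge-1/8$, where
\begin{equation}\label{local}
b_p(u)=\lambda(p)p^{-1/2-u}\big(1+O(p^{-3/4})\big),\qquad e_p(u)=1+O(p^{-3/4}).
\end{equation}
Define $b_n(u)$ and $e_n(u)$ for squarefree $n$ by multiplicativity. Finally, let $n^*$ be the squarefree integer for which $nQ/n^*$ is a square, and put
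\[
\beta_n(u)=b_n(u)-w(g)b_{n^*}(u).
\]
The map $n\mapsto n^*$ is an involution of the squarefree integers, and $n^*\asymp n$.

\begin{lemma}\label{AFE}
For $d\in\cD$, the integral
\[
\frac1{2\pi i}\int_{(1)}\Big(\frac{d\sqrt Q}{2\pi}\Big)^u\frac{\Gamma(\kappa/2+u)}{\Gamma(\kappa/2)}P(u)e_d(u)\sideset{}{^\flat}\sum_{n}\beta_n(u)\leg nd\frac{du}{u^2}
\]
equals $L'(1/2,g\otimes\chi_d)$ if $w(g\otimes\chi_d)=-1$, and equals $0$ otherwise.
\end{lemma}

\begin{proof}
Let $\epsilon=w(g\otimes\chi_d)=w(g)\leg Qd$. Moving the contour to $\Re u=-1$ and applying \eqref{FE} to $g$ gives
\[
\frac{1-\epsilon}{2\pi i}\int_{(1)}\Lambda(1/2+u,g\otimes\chi_d)\frac{du}{u^2}=\Lambda'(1/2,g\otimes\chi_d).
\]
This is $\Gamma(\kappa/2)L'(1/2,g\otimes\chi_d)$ if $\epsilon=-1$, and $0$ if $\epsilon=1$.

When $\leg pd=\pm1$, the Euler factor of $L(1/2+u,g\otimes\chi_d)$ at $p$ is
\[
\frac1{1\mp\lambda(p)x+\chi_0(p)x^2}=\frac{1\pm b_p(u)}{e_p(u)}.
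\]
Averaging over the two signs shows that $1/e_p(u)=\sum_j\lambda(p^{2j})x^{2j}$, which is the Euler factor of $P(u)$. When $p\mid d$, the Euler factor of the twist is $1$. Hence, on $\Re u=1$,
\[
L(1/2+u,g\otimes\chi_d)=P(u)e_d(u)\sideset{}{^\flat}\sum_nb_n(u)\leg nd.
\]
Since $\leg Qd\leg nd=\leg{n^*}d$, multiplication by $1-\epsilon$ replaces $b_n$ by $\beta_n$.
\end{proof}

\begin{lemma}\label{means}
Uniformly for $-1/8\le\Re u\le1$ and $M,Y\ge2$, we have
\[
\|\beta_n(u)\|_M\ll M^{-\Re u},\qquad\sideset{}{^\flat}\sum_{d\le Y}r(d)|e_d(u)|\ll Y,\qquad\sideset{}{^\flat}\sum_{d\le Y}r(d)^2|e_d(u)|^2\ll Y\log Y.
\]
\end{lemma}

\begin{proof}
For $y\ge1$ we have the classical bounds
\[
\sum_{n\le y}\lambda(n)^2\ll y,\qquad\sum_{n\le y}r(n)\ll y,\qquad\sum_{n\le y}r(n)^2\ll y\log 2y.
\]
By \eqref{local}, it suffices to show that they persist when $n$ is squarefree and weighted by $\prod_{p\mid n}(1+Cp^{-3/4})=\sum_{k\mid n}C^{\omega(k)}k^{-3/4}$, with $C$ fixed. Write $n=km$ and use the multiplicativity of $\lambda$ and $r/4$, both of which are bounded by $\tau$. The weight then costs at most the factor $\sum_kC^{\omega(k)}\tau(k)^2k^{-7/4}$, which is finite.
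\end{proof}

\section{The Quadratic Large Sieve and a Moment of Dirichlet $L$-Functions}\label{sec-sieve}

\begin{proposition}[Jiang--Lau--Tang]\label{LS}
Let $M,D>0$, and let $(a_d)$ be complex numbers supported on the squarefree $d\sim D$ with $d\equiv1\pmod4$. Then
\[
\sideset{}{^\flat}\sum_{n\sim M}\Big|\sum_da_d\leg nd\Big|^2\ll(M+D)\sum_d|a_d|^2.
\]
\end{proposition}

Let $d_1,d_2\equiv1\pmod4$ be positive and squarefree, and put $h=(d_1,d_2)$ and $q=d_1d_2/h^2$. The character $\chi=\leg{\cdot}{q}$ is real, even and primitive, and it is trivial only when $d_1=d_2$. Define
\[
F(s)=L(s,\chi)\prod_{p\mid h}\big(1-\chi(p)p^{-s}+p^{1-2s}\big),\qquad\frac{\zeta(2s+1)}{\zeta(2s)}F(s)=\sum_{m\ge1}\frac{c_m(d_1,d_2)}{m^s}.
\]
The series converges absolutely for $\Re s>1$. Since $p^s-\chi(p)+p^{1-s}$ is invariant under $s\mapsto1-s$, the functional equation of $L(s,\chi)$ shows that
\begin{equation}\label{selfdual}
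(d_1d_2/\pi)^{s/2}\Gamma(s/2)F(s)\quad\text{is invariant under }s\mapsto1-s.
\end{equation}

\begin{lemma}\label{psd}
For every $m$, the kernel $c_m(d_1,d_2)$ is positive semidefinite. For squarefree $m$ it equals $\leg m{d_1}\leg m{d_2}$.
\end{lemma}

\begin{proof}
The coefficients are multiplicative in $m$, and entrywise products of positive semidefinite kernels are positive semidefinite. So we may take $m=p^j$. Put $\epsilon(d)=\leg p{d/(d,p)}=\pm1$ and $t=\epsilon(d_1)\epsilon(d_2)p^{-s}$. The Euler factor of $F$ at $p$ is the entry in position $(v_p(d_1),v_p(d_2))\in\{0,1\}^2$ of
\[
\begin{pmatrix}1/(1-t)&1\\1&1+pt^2/(1-t)\end{pmatrix}.
\]
The Euler factor of $\zeta(2s+1)/\zeta(2s)$ is $(1-t^2)/(1-t^2/p)$. Its product with this matrix is
\[
\begin{pmatrix}1&1\\1&1\end{pmatrix}+\frac1{1-t^2/p}\left[t\begin{pmatrix}1&0\\0&0\end{pmatrix}+\frac{t^2}p\begin{pmatrix}1&1-p\\1-p&p^2-p+1\end{pmatrix}+t^3\begin{pmatrix}0&0\\0&p\end{pmatrix}\right].
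\]
All four matrices here are positive semidefinite, the third having determinant $p$. Hence so is the coefficient $A_j$ of $t^j$. Both claims now follow from
\[
c_{p^j}(d_1,d_2)=\epsilon(d_1)^j\epsilon(d_2)^jA_j\big(v_p(d_1),v_p(d_2)\big).\qedhere
\]
\end{proof}

\begin{lemma}\label{duality}
There are a continuous function $W:(0,\infty)\to(0,\infty)$ with $W(x)\ll x^{-3/2}$ and a constant $C_0$, both independent of $d_1,d_2$, such that
\[
K_{d_1,d_2}(y)=\frac1{\sqrt y}\sum_{m\ge1}c_m(d_1,d_2)W\Big(\frac my\Big)
\]
satisfies, for all $y>0$,
\[
K_{d_1,d_2}(y)+K_{d_1,d_2}\Big(\frac{d_1d_2}y\Big)=C_0\Big(\sqrt y+\frac{d_1}{\sqrt y}\Big)\mathbf 1_{d_1=d_2}.
\]
\end{lemma}

\begin{proof}
With $\xi(s)=\frac12s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s)$, define $W$ by
\[
\widetilde W(s)=(2\sqrt\pi)^{-s}\,\xi(2s)\,\xi(3-2s)\,\Gamma(s+3/2)\,\Gamma(1-s/2),\qquad-3/2<\Re s<2.
\]
In this strip, each of the last four factors is the Mellin transform of a positive function. For the gamma factors this is Euler's integral. For $\xi$ it follows from Riemann's formula \cite[\S10.1]{Ti}
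\[
\xi(s)=\int_1^\infty\sum_{k\ge1}2\pi k^2x^2(2\pi k^2x^2-3)e^{-\pi k^2x^2}\,(x^s+x^{1-s})\frac{dx}x,
\]
in which every term of the sum is positive. Thus $W$ is a dilate of a multiplicative convolution of positive functions, so it is positive. By Mellin inversion it is continuous and $O(x^{-3/2})$.

Put $B(s)=\Gamma(\frac{1+s}2)\xi(1+2s)$. The duplication formula for $\Gamma(s)$ gives
\[
\Phi(s):=\widetilde W(s)\frac{\zeta(2s+1)}{\zeta(2s)}F(s)=\frac12\Big(s-\frac12\Big)B(s)B(1-s)\,\pi^{-s/2}\Gamma(s/2)F(s).
\]
By \eqref{selfdual}, we have $\Phi(s)=-(d_1d_2)^{1/2-s}\Phi(1-s)$. In the strip $-1/2\le\Re s\le3/2$, the function $\Phi$ decays exponentially, and it is holomorphic unless $d_1=d_2$. In that case $F$ has residue $1$ at $s=1$. The poles of $\Phi$ are then simple poles at $s=1$ and $s=0$, with residues $C_0=B(0)B(1)/4$ and $C_0d_1$. The lemma follows on moving the contour in
\[
K_{d_1,d_2}(y)=\frac1{2\pi i}\int_{(3/2)}\Phi(s)y^{s-1/2}\,ds
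\]
to $\Re s=-1/2$ and replacing $s$ by $1-s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{LS}]
Let $R=2(M/D+D/M)$ and $I_d=[d/R,dR]$, and consider
\[
\Sigma(y)=\sum_{\substack{d_1,d_2\\ y\in I_{d_1}\cap I_{d_2}}}a_{d_1}\overline{a_{d_2}}\,K_{d_1,d_2}(y).
\]
By Lemma \ref{psd}, applied to the vector $(a_d\mathbf 1_{y\in I_d})_d$, every $m$ contributes a nonnegative amount to $\Sigma(y)$. If $y\sim M$, then $y\in I_d$ for all $d\sim D$. Keeping only these $y$ and the squarefree $m\sim M$, we get
\[
\sideset{}{^\flat}\sum_{m\sim M}\Big|\sum_da_d\leg md\Big|^2\ll\sqrt M\int_0^\infty\Sigma(y)\frac{dy}y.
\]
The involution $y\mapsto d_1d_2/y$ preserves the measure $dy/y$. It exchanges $I_{d_1}$ and $I_{d_2}$, so it also preserves their intersection. By Lemma \ref{duality}, the terms with $d_1\ne d_2$ therefore integrate to zero, and
\[
\int_0^\infty\Sigma(y)\frac{dy}y=C_0\sum_d|a_d|^2\int_{I_d}\frac{dy}{\sqrt y}\ll\sqrt{DR}\sum_d|a_d|^2.
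\]
Since $\sqrt{MDR}\ll M+D$, the proof is complete.
\end{proof}

For squarefree $n\ge1$, let $L_n(s)=\sum_m\alpha_n(m)m^{-s}$ be the product of the Dirichlet $L$-functions of the primitive characters attached to $\Q(\sqrt n)$ and $\Q(\sqrt{-n})$. In particular $L_1(s)=\zeta(s)L(s,\chi_{-4})$. For odd $m$ we have $\alpha_n(m)=\frac14r(m)\leg nm$. Also $|\alpha_n(2^j)|\le1$, because one of the two conductors is even. If $n>1$, then
\[
\Lambda_n(s)=q_n^s\,\Gamma(s)L_n(s)
\]
is entire and equals $\Lambda_n(1-s)$, where $q_n=n/\pi$ for odd $n$ and $q_n=2n/\pi$ for even $n$.

\begin{lemma}\label{fourth}
Let $X$ be large, $2\le M\le X$ and $\delta=1/\log X$. On the line $\Re s=1/2+\delta$,
\[
\|L_n(s)\|_M\ll|s|^2M^{1/2}(\log X)^{O(1)}.
\]
\end{lemma}

\begin{proof}
For $D=1,2,4,\dots$ let $L_{n,D}(z)=\sum_{m\sim D}\alpha_n(m)m^{-z}$. Write $m=\ell d$, where $d$ is odd and squarefree and $\ell$ is a square or twice a square. Then $\alpha_n(m)$ is $r(\ell d)\leg nd$ times a factor of modulus at most $1$ that depends only on $n$ and $\ell$. Moreover $r(\ell d)\le4\tau(\ell)\tau(d)$, and $r(\ell d)=0$ unless $d\equiv1\pmod4$. Applying Proposition \ref{LS} for each such $\ell$, we find for $0\le\Re z\le2$ that
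\begin{equation}\label{block}
\begin{split}
\|L_{n,D}(z)\|_M&\ll\frac{(M+D)^{1/2}}{D^{\Re z}}\sum_{\ell<2D}\tau(\ell)\Big(\sum_{d<2D/\ell}\tau(d)^2\Big)^{1/2}\\
&\ll(M+D)^{1/2}D^{1/2-\Re z}(\log2D)^{O(1)}.
\end{split}
\end{equation}
By Cauchy's theorem and the functional equation,
\[
L_n(s)=\sum_D\frac1{2\pi i}\int_{(2)}q_n^{z-s}L_{n,D}(z)V(z)\,dz,\qquad V(z)=\frac{\Gamma(z)}{\Gamma(s)}\Big(\frac{e^{(z-s)^2}}{z-s}+\frac{e^{(z-1+s)^2}}{z-1+s}\Big).
\]
For $D\le M$ we move the contour to $\Re z=1/2+2\delta$, crossing no pole. On both lines, Stirling's formula gives $\int|V(z)||dz|\ll|s|^2\log X$. Minkowski's inequality and \eqref{block} now yield
\[
\|L_n(s)\|_M\ll|s|^2\log X\Big(\sum_{D\le M}M^{1/2}(\log2D)^{O(1)}+\sum_{D>M}\frac{M^{3/2}}D(\log2D)^{O(1)}\Big),
\]
and the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{Main}}

By Lemma \ref{AFE}, the left side of \eqref{moment} equals
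\begin{equation}\label{bilinear}
\sideset{}{^\flat}\sum_n\frac1{2\pi i}\int_{(1)}G(u)X^u\beta_n(u)S_n(u)\frac{du}{u^2},
\end{equation}
where
\[
G(u)=\Big(\frac{\sqrt Q}{16\pi}\Big)^u\frac{\Gamma(\kappa/2+u)}{\Gamma(\kappa/2)}P(u),\qquad S_n(u)=\sum_{d\in\cD}r(d)e_d(u)\leg nd\Big(\frac{8d}X\Big)^u\psi\Big(\frac{8d}X\Big).
\]
In the strip $-1/8\le\Re u\le1$, the functions $G$, $\beta_n$ and $S_n$ are holomorphic, $G$ decays exponentially, and $S_n(u)\ll X$ by Lemma \ref{means}. In particular \eqref{bilinear} converges absolutely.

\subsection{The Sums $S_n$}

\begin{lemma}\label{Sn}
There is a constant $A>0$ such that, uniformly for $0\le\Re u\le1$,
\begin{align}
\|S_n(u)\|_M&\ll\big((M+X)X\log X\big)^{1/2}&&(M\ge2),\label{long}\\
\|S_n(u)\|_M&\ll(1+|u|)^2(MX)^{1/2}(\log X)^A&&(2\le M\le X).\label{short}
\end{align}
\end{lemma}

\begin{proof}
The variable $d$ lies in $O(1)$ dyadic intervals, on which $d\asymp X$. So \eqref{long} follows from Proposition \ref{LS} and Lemma \ref{means}.

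For \eqref{short}, define $H_n(s,u)$ by
\[
\sum_{d\in\cD}\frac{r(d)e_d(u)}{d^s}\leg nd=4\prod_{p\in\cD}\Big(1+\frac{2e_p(u)}{p^s}\leg np\Big)=4L_n(s)H_n(s,u).
\]
With $t=\leg np p^{-s}$, the Euler factor of $H_n$ is $(1+2e_p(u)t)(1-t)^2$ for $p\in\cD$, and $1-t^2$ for $p\equiv3\pmod4$. The remaining primes divide $2N$. By \eqref{local}, every factor is $1+O(p^{-1/2-\Re s})$ for $\Re s>1/2$. Hence $H_n(s,u)$ is holomorphic there and is $\ll\zeta(1/2+\Re s)^{O(1)}$, uniformly in $n$ and in $\Re u\ge-1/8$. Mellin inversion gives
\begin{equation}\label{mellin}
S_n(u)=\frac4{2\pi i}\int_{(2)}\widetilde\psi(s+u)\Big(\frac X8\Big)^sL_n(s)H_n(s,u)\,ds.
\end{equation}
For $n>1$ the function $L_n$ is entire, so we may move the contour to $\Re s=1/2+1/\log X$, where $H_n\ll(\log X)^{O(1)}$. Minkowski's inequality, Lemma \ref{fourth} and the rapid decay of $\widetilde\psi$ then give \eqref{short}.
\end{proof}

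\subsection{The Terms $n>1$}
For $M=2,4,8,\dots$ let $T_M$ be the contribution of $n\sim M$ to \eqref{bilinear}. We may move its contour to any line $\Re u=c$ with $0<c\le1$. On that line $(1+|u|)^2G(u)\ll1$ and $\int|u|^{-2}|du|=\pi/c$. So Cauchy--Schwarz and Lemma \ref{means} give
\[
T_M\ll\frac1c\Big(\frac XM\Big)^c\sup_{\Re u=c}\frac{\|S_n(u)\|_M}{(1+|u|)^2}.
\]
Put $U=X/(\log X)^{4A}$. For $M\le U$ we take $c=1/4$ and use \eqref{short}. For $M>U$ we use \eqref{long}, with $c=1/\log\log X$ if $M\le X$ and $c=1$ otherwise. This gives
\[
T_M\ll\begin{cases}X(M/U)^{1/4}&\text{if }M\le U,\\ X(\log X)^{1/2}\log\log X&\text{if }U<M\le X,\\ X(\log X)^{1/2}(X/M)^{1/2}&\text{if }M>X.\end{cases}
\]
The middle range contains $O(\log\log X)$ values of $M$, and the other two ranges give geometric series. Hence
\begin{equation}\label{error}
\sum_MT_M\ll X(\log X)^{1/2}(\log\log X)^2.
\end{equation}

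\subsection{The Main Term $n=1$}
In the term $n=1$ of \eqref{bilinear}, move the contour to $\Re u=-1/8$. The new integral is $O(X^{7/8})$. Cauchy's estimate gives $S_1'(0)\ll X$, so the double pole at $u=0$ contributes
\[
P(0)\beta_1(0)S_1(0)\log X+O(X).
\]
Next, move the contour in \eqref{mellin} to $\Re s=3/4$. Since $L_1$ has residue $\pi/4$ at $s=1$, we obtain $S_1(0)=\frac\pi8\widetilde\psi(1)H_1(1,0)X+O(X^{3/4})$. Together with \eqref{error}, this proves \eqref{moment} with
\begin{equation}\label{constant}
\cC=\frac\pi8\,\widetilde\psi(1)P(0)H_1(1,0)\beta_1(0).
\end{equation}

It remains to put this constant in the stated form when $N$ is odd. Let $N_0$ be the squarefree integer for which $N/N_0$ is a square. By \eqref{odd} and the complete multiplicativity of $\lambda_f$ at primes dividing $N$,
\[
\beta_1(u)=1-w(f)\frac{\lambda_f(N_0)}{N_0^{1/2+u}},\qquad\cZ_1(u)-w(f)\cZ_N(u)=\beta_1(u)\cZ_1(u).
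\]
The pair $(\rho(p),\rho(p^2))$ equals $(2p-1,3p^2-2p)$ if $p\equiv1\pmod4$, and $(1,p^2)$ if $p\equiv3\pmod4$. Thus, for odd $p$,
\[
\sigma_p:=1-\frac{\rho(p)}{p^2}=\Big(1-\frac1p\Big)\Big(1-\frac{\chi_{-4}(p)}p\Big),\qquad1-\frac{\rho(p^2)}{p^4}=\sigma_p\Big(1+\frac{1+\chi_{-4}(p)}p\Big).
\]
For $\Re u>0$ it follows that
\[
P(u)H_1(1,u)=\frac12\prod_{p>2}\Big(1-\frac{\rho(p^2)}{p^4}\Big)\cZ_1(u).
\]
Indeed, the Euler factor of either side is $\sigma_p(1/e_p(u)+2/p)$ at $p\in\cD$, is $\sigma_p/e_p(u)$ at the other odd primes, and is $1/2$ at $p=2$. These identities continue $\cZ_1$ and $\cZ_N$ to $\Re u>-1/8$, and they turn \eqref{constant} into the constant of Theorem \ref{Main}.

Finally, $P(0)>0$, and $H_1(1,0)>0$ because $e_p(0)>0$ for $p\in\cD$. So if $\widetilde\psi(1)\ne0$, then $\cC=0$ exactly when $w(f)\lambda_f(N_0)=\sqrt{N_0}$. Since $|\lambda_f(p)|\le1$ for $p\mid N$, this happens exactly when $N_0=1$ and $w(f)=1$. \qed

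\end{document}
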